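\documentclass[letterpaper,12pt]{amsart}

\title{Normal Graph Models with Nonbinary Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}
\newtheorem{ques}[thm]{Question}

\newcommand{\bfi}{\mathbf{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{abstract}
We extend Sullivant's characterization of normal binary graph models to all graphs and all table formats in which $2$ and $3$ do not both occur as a number of levels. For outerplanar graphs, and in particular for cycles, we settle every format. The main tool is an inequality description of the marginal cone of a cycle of ternary variables.
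\end{abstract}

\maketitle

\section{Introduction}

A list of two-way tables of counts can be the list of margins of a nonnegative real array without being the list of margins of any contingency table. When this cannot happen, linear programming decides whether the list comes from actual data, so it is useful to know the models for which it cannot happen.

Let $G$ be a simple graph on $[n]$, and give each vertex $v$ a number of levels $r_v\geq 2$. Let $\pi_G$ send an $r_1\times\cdots\times r_n$ array to its margins on the vertices and edges of $G$. The images of the nonnegative real arrays form the \emph{marginal cone} $\cC_{G,r}$, and those of the nonnegative integer arrays form the \emph{marginal semigroup} $\cS_{G,r}$. The semigroup is \emph{normal} if it contains every integer point of the cone.

\begin{ques}\label{ques:main}
Which pairs $(G,r)$ have a normal marginal semigroup?
\end{ques}

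Sullivant \cite{Sul} proved that when all $r_v=2$, the answer is the graphs with no $K_4$ minor, and he proposed the extension to other $r$. For the triangle, a classification begun by Ohsugi and Hibi \cite{OH} was finished by Bruns, Hemmecke, Ichim, K\"oppe and S\"oger \cite{Bruns}. Rauh and Sullivant \cite{RS} proved normality for the four-cycles with levels $(2,a,2,b)$ and $(2,a,3,b)$. These results are surveyed by Bernstein and Sullivant \cite{BS}, who go on to study binary simplicial complexes. To our knowledge, Question \ref{ques:main} has remained open even for four-cycles, and even when all $r_v=3$.

Call a vertex \emph{binary}, \emph{ternary} or \emph{large} according as it has two, three or at least four levels. A \emph{theta pair} is a pair of nonadjacent vertices joined by three internally disjoint paths. Our main result is the following.

\begin{thm}\label{thm:main}
The semigroup $\cS_{G,r}$ is normal if the following three conditions hold:
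\begin{enumerate}
\item[(a)] $G$ has no $K_4$ minor;
\item[(b)] $r_u+r_v\leq 5$ for every theta pair $\{u,v\}$;
\item[(c)] every induced cycle has a binary vertex, or has no two adjacent large vertices, or is a triangle with levels $(3,4,4)$, $(3,4,5)$ or $(3,5,5)$ in some order.
\end{enumerate}
Conversely, normality always implies {\rm (a)} and {\rm (c)}. It implies {\rm (b)} provided that $G$ has no binary vertex, or has no theta pair consisting of two ternary vertices.
\end{thm}

Thus (a)--(c) characterize normality for every graph as soon as $2$ and $3$ do not both occur in $r$. They also characterize it when at most one vertex is ternary, and for every $r$ when $G$ has no theta pair, for instance when $G$ is outerplanar. We do not classify the models excluded by the proviso; Section 3 shows that some of them are normal although (b) fails. For constant $r$ we obtain a complete list, whose first entry is the theorem of \cite{Sul}.

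\begin{cor}\label{cor:constant}
Suppose that $r_v=k$ for all $v$. Then $\cS_{G,r}$ is normal if and only if
\begin{enumerate}
\item $k=2$ and $G$ has no $K_4$ minor, or
\item $k=3$ and $G$ is built from vertices, edges and cycles by disjoint unions and by gluing along a vertex or an edge, or
\item $k\geq 4$ and $G$ is a forest.
\end{enumerate}
\end{cor}

Both statements are proved in Section 2. As in \cite{Sul}, normality is deduced from the inequalities of the cone. For cycles without a binary vertex these inequalities must first be found, and Proposition \ref{prop:facets}, which does so, is the heart of the paper. Section 3 discusses what remains open.

\section{The Proof}

We first recall the known results that we need and exhibit three nonnormal models. Next we treat cycles, with and without a binary vertex. A reduction that replaces two parallel paths by one then gives Theorem \ref{thm:main}.

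A \emph{table} is a nonnegative real array indexed by the \emph{cells} $\bfi\in\prod_v[r_v]$, and $e_\bfi$ is the unit table at $\bfi$. A table \emph{realizes} its image $p$ under $\pi_G$. The coordinates of $p$ are written $p^v_i$ and $p^{uv}_{ij}$. A point in the span of $\cC_{G,r}$ is determined by its total count and the coordinates that involve no last level. In these coordinates, the cells that differ from $(r_1,\ldots,r_n)$ at most on a vertex or an edge give a unitriangular basis. Hence $\cS_{G,r}$ generates the group of all integer points in its span, and our definition of normality is the usual one.

\begin{lemma}[{\cite[Lemma 2.1]{Sul}, \cite{BS}}]\label{lem:minors}
Normality is preserved by deleting a vertex, by lowering some $r_v$, and by contracting an edge $uv$ to a vertex with $\min(r_u,r_v)$ levels.
\end{lemma}

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \cite{Sul} If all $r_v=2$ and $G$ has a $K_4$ minor, then $\cS_{G,r}$ is not normal.
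\item \cite{OH,Bruns} A triangle with levels $r_1\leq r_2\leq r_3$ is normal if and only if $r_1=2$, or $r_1=r_2=3$, or $r$ is one of $(3,4,4)$, $(3,4,5)$, $(3,5,5)$.
\end{enumerate}
\end{thm}

Call $G$ \emph{reducible} if it is the union of two proper induced subgraphs whose intersection is empty, a vertex or an edge. The last assertion of the next lemma is also in \cite{Sul}.

\begin{lemma}\label{lem:glue}
Tables on vertex sets $A$ and $B$ with the same margin on $A\cap B$ are the margins of one table on $A\cup B$, which can be taken integral if both are integral. Consequently a reducible graph is normal if its two parts are.
\end{lemma}

\begin{proof}
For each cell of $A\cap B$ we need a nonnegative matrix with prescribed row and column sums of equal total. The northwest corner rule gives one, and it is integral for integral data.
\end{proof}

Our obstructions live on the graphs $K_{2,m}$, with \emph{hubs} $u,v$ and \emph{spokes} $w_1,\ldots,w_m$. For each level of a spoke, the edge margins prescribe the row and column sums of an $r_u\times r_v$ \emph{slice}. We record these sums as a pair of words, the \emph{type} of the slice. For example, $(113|123)$ has row sums $(2,0,1)$ and column sums $(1,1,1)$. By Lemma \ref{lem:glue}, the margins are realized by a table if and only if there is a single matrix $X$ which, for every spoke, is a sum of nonnegative slices of the prescribed types. Here $X$ is the $uv$-margin of the table. The \emph{uniform} slice of type $(ij|kl)$ has four entries $\frac12$.

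\begin{lemma}\label{lem:holes}
The following models are not normal:
\begin{enumerate}
\item $K_{2,3}$ with hub levels $2,4$ and binary spokes;
\item the four-cycle with levels $3,3,4,4$ in cyclic order;
\item $K_{2,3}$ with all vertices ternary.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we give types for which $X$ exists but cannot be integral.

(1) Take
$$w_1:(12|12),(12|34);\quad w_2:(12|13),(12|24);\quad w_3:(12|23),(12|14).$$
For each spoke the uniform slices add up to the constant matrix $\frac12$. Every solution satisfies
\begin{equation}\label{eq:odd}
X_{11}+X_{12}=X_{11}+X_{13}=X_{12}+X_{13}=1,
\end{equation}
so $X_{11}=\frac12$.

(2) We distribute the six slices of Vlach's $3\times4\times6$ example \cite{Vlach} over two spokes. Let $r_u=3$, $r_v=4$ and
\begin{align*}
w_1&:(12|12),(12|34),(3333|1234);\\
w_2&:(13|13),(13|24),(23|23),(23|14).
\end{align*}
With the $2\times2$ slices uniform, both spokes give the matrix with constant rows $\frac12,\frac12,1$. In any solution, $w_1$ forces $X_{11}+X_{12}=1$ and $X_{1j}+X_{2j}=1$ for all $j$, while $w_2$ forces $X_{11}+X_{13}=X_{22}+X_{23}=1$. This gives \eqref{eq:odd} again.

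(3) Take
\begin{align*}
w_1&:(12|12),(13|13),(23|23);\\
w_2&:(12|23),(23|12),(13|13);\\
w_3&:(2|2),(23|13),(113|123).
\end{align*}
Write $E_{ij}$ for a matrix unit. Let the last slice of $w_2$ be $E_{11}+E_{33}$. Let the first slice of $w_3$ be $E_{22}$, and its last be $E_{11}$ plus the uniform slice of type $(13|23)$. Let all other slices be uniform. Each spoke then gives the matrix with $1$ on the diagonal and $\frac12$ elsewhere. In any solution, $w_1$ forces $X_{21}=X_{12}$, $w_2$ forces $X_{12}=X_{23}$, and $w_3$ forces $X_{22}=1$. The second row has sum $2$, so $X_{21}=\frac12$.
\end{proof}

The positive results start with a binary vertex. Here we use an idea familiar from Nash-Williams' theorem on two commodities in an Eulerian digraph (see \cite{Sch}): once one commodity is routed, the unused capacity routes the other.

\begin{lemma}\label{lem:flow}
Let $s=v_0,v_1,\ldots,v_k=t$ be a path with $r_s=2$, and let $p$ be an integer point of its marginal cone. Let $B\subseteq\mathbb{R}^{r_t}$ be the set of first rows of the $st$-margins of tables realizing $p$. There are integers $f(J)$ such that
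$$B=\Big\{x\geq0:\ \sum_j x_j=p^s_1,\ \ \sum_{j\in J}x_j\leq f(J)\text{ for all }J\subseteq[r_t]\Big\},$$
and each integer point of $B$ comes from an integer table. In particular, every cycle with a binary vertex is normal.
\end{lemma}

\begin{proof}
Form a network on the levels of the vertices, with an arc of capacity $p^{v_{h-1}v_h}_{ij}$ from level $i$ of $v_{h-1}$ to level $j$ of $v_h$. The cells with $i_s=1$ of a realizing table give a flow of value $p^s_1$ from level $1$ of $s$, which delivers $x_j$ to level $j$ of $t$. Conversely, take any such flow. The capacities are balanced at all inner nodes, so the unused capacities form a flow from level $2$ of $s$. Decomposing both flows into paths gives a realizing table, which can be taken integral if the first flow is integral.

The max-flow min-cut theorem and its integral version now give the claims about $B$, with $f(J)$ the maximum flow from level $1$ of $s$ to $J$. For a cycle, apply this to the path left by removing an edge $st$ at the binary vertex $s$.
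\end{proof}

Now consider a cycle with vertices $0,1,\ldots,m$ in order, where $m\geq2$. Write $[a<b]$ for $1$ if $a<b$ and for $0$ otherwise. For arbitrary maps $g_k:[r_k]\to\{1,2,3\}$, the \emph{order inequality}
\begin{equation}\label{eq:order}
\sum_{k=1}^m\sum_{i,j}[g_{k-1}(i)<g_k(j)]\,p^{k-1,k}_{ij}-\sum_{i,j}[g_0(i)<g_m(j)]\,p^{0,m}_{ij}\geq0
\end{equation}
is valid on the marginal cone, because a sequence that ends above its starting value has an ascent. These inequalities are known in physics, as chained versions \cite{BKP} of the CGLMP Bell inequality \cite{CGLMP} written in the form of Zohren and Gill \cite{ZG}. Together with nonnegativity, they are known to suffice for the ternary four-cycle, by computation \cite{CG}, and for four-cycles with a binary vertex \cite{Pir}. We need cycles of every length, with large vertices allowed.

\begin{prop}\label{prop:facets}
Suppose that $r_0=3$ and that the cycle has no two adjacent large vertices. Within its linear span, the marginal cone is defined by $p\geq0$ and the order inequalities.
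\end{prop}

The proof represents a facet by a planar configuration of distance vectors, a device borrowed from multiflow duality (see \cite{HK}). It then rounds the configuration to the vertices of a single triangle.

\begin{proof}
Call the three levels of vertex $0$ \emph{colors}; subscripts ranging over $\{1,2,3\}$ are read modulo $3$. For $k\geq1$, the levels of vertex $k$ are the \emph{nodes} of \emph{layer} $k$. A layer and its nodes are \emph{thin} if $r_k\leq3$ and \emph{thick} otherwise. No two consecutive layers are thick, so some layer is thin. View each entry of an edge margin as an \emph{arc}, directed along $0\to1\to\cdots\to m\to0$. A cell $\bfi$ is then a directed cycle, and we call $i_0$ its color.

Let $F(p)=\sum_a\ell(a)p_a\geq0$ define a facet, where $a$ runs over the arcs, and regard $\ell(a)$ as a length. All cells have nonnegative length; those of length zero are \emph{tight}. Any functional vanishing on the tight cells agrees with a multiple of $F$ on the span of the cone. If some arc $a$ lies on no tight cell, the facet is defined by $p_a\geq0$. So assume that every arc lies on a tight cell.

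\smallskip
\emph{Step 1: the configuration.}
Let $x_c(v)$ be the least length of a path from color $c$ through the successive layers to the node $v$. Then $\ell(c,v)=x_c(v)$ in the first layer, $\ell(u,v)\geq x_c(v)-x_c(u)$ between layers, and $\ell(v,c)\geq-x_c(v)$ in the last layer. The right sides add up to zero around a cell of color $c$, so they are attained on tight cells of that color. Therefore
\begin{equation}\label{eq:lengths}
\begin{gathered}
\ell(c,v)=x_c(v),\qquad \ell(v,c)=-x_c(v),\\
\ell(u,v)=\max_c\,\big(x_c(v)-x_c(u)\big).
\end{gathered}
\end{equation}
For any two nodes, write $u\to_c v$ if $c$ maximizes $x_c(v)-x_c(u)$. A cell $(c,v_1,\ldots,v_m)$ is tight exactly when $v_1\to_c\cdots\to_c v_m$.

Put $y_i=x_{i+1}-x_{i-1}$, shifted by a constant so that its minimum over all nodes is $0$, and let $d_i$ be its maximum. The sum $T=y_1+y_2+y_3$ is the same at all nodes, and it is positive since not all cells are tight. We have
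\begin{equation}\label{eq:arrow}
u\to_c v\iff y_{c-1}(u)\leq y_{c-1}(v)\ \text{ and }\ y_{c+1}(u)\geq y_{c+1}(v).
\end{equation}
In particular $\to_c$ is transitive. Call an arc between two nodes an \emph{$i$-tie} if it lies on a tight cell of color $i-1$ and on one of color $i+1$. We use three facts.
\begin{enumerate}
\item[(F1)] Along an $i$-tie, $y_i$ is constant, $y_{i+1}$ weakly increases and $y_{i-1}$ weakly decreases.
\item[(F2)] Given a node $v$ and a color $c$, every earlier layer has a node $u$ with $u\to_c v$. If $v$ lies on a tight cell of color $c$, every later layer has a node $u$ with $v\to_c u$.
\item[(F3)] For each $i$ and each $a\in\{0,d_i\}$, there is a path of $i$-ties through all the layers on which $y_i=a$.
\end{enumerate}
Fact (F1) follows from \eqref{eq:arrow}. For (F2), follow a shortest path from $c$ to $v$, or the given tight cell. For (F3) with $a=d_i$, (F2) with $c=i-1$ gives a node $v$ in the first layer with $y_i(v)=d_i$. Take a tight cell through the arc $(i+1,v)$. Along it $y_i$ weakly increases, and so is constant. The same nodes therefore form a tight cell of color $i-1$ as well. For $a=0$, exchange the roles of $i-1$ and $i+1$.

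Set $\kappa=d_1+d_2+d_3-2T$ and $s_i=T-d_i\geq0$. Transposing two colors changes the sign of $\kappa$, so we assume $\kappa\geq0$. For $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq:sides}
T=\kappa+s_1+s_2+s_3,\qquad d_i+d_j=T+\kappa+s_k.
\end{equation}

\smallskip
\emph{Step 2: it suffices to find a rounding.}
Two thin nodes are \emph{$i$-linked} if they are joined by an $i$-tie, or if both are joined by $i$-ties to the same thick node. Such nodes have the same $y_i$, and if they lie in different layers, a directed path of $i$-ties joins them. A \emph{rounding} is a map $\phi=(\phi_1,\phi_2,\phi_3)$ from the thin nodes to the standard basis of $\mathbb{Z}^3$ such that:
\begin{enumerate}
\item[(R1)] $\phi_i(u)=\phi_i(v)$ whenever $u$ and $v$ are $i$-linked;
\item[(R2)] $\phi_1(u_1)+\phi_2(u_2)+\phi_3(u_3)=1$ whenever a thick node $z$ is joined to $u_i$ by an $i$-tie for $i=1,2,3$;
\item[(R3)] for some $i$, $\phi_i=1$ where $y_i=d_i$, and $\phi_i=0$ where $y_i=0$.
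\end{enumerate}
Note that the node $z$ in (R2) lies on tight cells of all three colors.

Suppose that a rounding exists. By (R1) and (R2), it extends to a map from all nodes to integer vectors of sum $1$, with $\phi_i$ constant along every $i$-tie. Choose integer vectors $x'(v)$ with
$$(x'_2-x'_3,\ x'_3-x'_1,\ x'_1-x'_2)=\phi-(0,0,1).$$
Define $\ell'(c,v)=x'_c(v)$ and $\ell'(v,c)=-x'_c(v)$. Between layers put $\ell'(u,v)=x'_c(v)-x'_c(u)$, where $c$ is the color of any tight cell through the arc. This is well defined because $\phi_i$ is constant along $i$-ties. The resulting integral functional $F'$ vanishes on the tight cells, so $F'=\lambda F$ on the cone, for some $\lambda$.

Let $v,v'$ be in the first layer. Take the alternating sum of the lengths of four cells that have colors $i\pm1$, pass through $v$ or $v'$, and agree elsewhere. This gives
$$\phi_i(v)-\phi_i(v')=\lambda\big(y_i(v)-y_i(v')\big).$$
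Apply this to the first nodes of the two paths in (F3), and follow those paths to a thin layer. We find $|\lambda d_i|\leq1$ for all $i$, and (R3) gives $\lambda>0$.

We may therefore replace $\ell$ by $\ell'$ and repeat Step 1. The new $y_i$ are integers. Their ranges are attained in the first layer, so they are at most $1$. Since $\kappa\geq0$, we now have $T=1$, and each $y(v)$ is a standard basis vector. Put $g(v)=1,2,3$ according as $y(v)$ is $(0,1,0)$, $(0,0,1)$, $(1,0,0)$. Then $x_c(v)=[c<g(v)]+a_c+b(v)$ for suitable numbers $a_c$ and $b(v)$. These numbers cancel around every cell, and
$$\max_c\big([c<g(v)]-[c<g(u)]\big)=[g(u)<g(v)].$$
By \eqref{eq:lengths}, the facet is defined by \eqref{eq:order}, with $g_0$ the identity.

\smallskip
\emph{Step 3: a rounding exists.} There are three cases.

\smallskip
\emph{Case 1: $\kappa>0$.}
By \eqref{eq:sides}, no node has two maximal coordinates. By (F3), each thin layer consists of three nodes, one with $y_j=d_j$ for each $j$. Let $\phi_j=1$ exactly where $y_j=d_j$. Then (R1) and (R3) hold, and so does (R2) when $z$ has a maximal coordinate.

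Suppose that $z$ has none. The maximal coordinate $j(i)$ of $u_i$ is then different from $i$, so $y_i(z)=y_i(u_i)\leq s_{j(i)}$. As $s_1+s_2+s_3<T$, the map $i\mapsto j(i)$ is not a bijection. Hence for some $j$, both $u=u_{j+1}$ and $u'=u_{j-1}$ have $y_j=d_j>y_j(z)$. By (F1), the two ties are directed from $u$ to $z$ and from $z$ to $u'$, and
$$y_{j+1}(u')<y_{j+1}(z)=y_{j+1}(u).$$
By (F2), some $u''$ in the layer of $u$ has $u''\to_{j-1}u'$. Then $y_j(u'')=d_j$, so $u''=u$, and \eqref{eq:arrow} gives $y_{j+1}(u)\leq y_{j+1}(u')$. This is a contradiction.

\smallskip
\emph{Case 2: $\kappa=0$ and some $s_i=0$.}
Rotate the colors so that $s_3=0$. Then $d_3=T=d_1+d_2$. A node with $y_3=0$ has $y=(d_1,d_2,0)$, and a node with $y_3=T$ has $y=(0,0,T)$. Call these two points the \emph{corners}. By (F3), each thin layer has a node at each corner, and so at most one node elsewhere.

Suppose that a directed path of $3$-ties leads from $u$ to $v$, and that either $u$ is thin, or $v$ is thin and $u$ lies on a tight cell of color $3$. We claim that $y(u)=y(v)$. Otherwise neither node is at a corner, and by (F1),
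$$y_1(u)<y_1(v),\qquad y_2(u)>y_2(v).$$
If $u$ is thin, take $u'$ in its layer with $u'\to_3v$. Then $y_1(u')>y_1(u)\geq0$ and $y_2(u')<y_2(u)\leq d_2$. So $u'$ is neither $u$ nor at a corner, which is impossible. Under the other hypothesis, take $v'$ in the layer of $v$ with $u\to_3v'$. Then $y_1(v')<y_1(v)\leq d_1$ and $y_2(v')>y_2(v)\geq0$, which is impossible for the same reason. This proves the claim.

Choose $h\in\{1,2\}$ with $d_h>0$. Let $\phi_h=1$ where $y_h>0$, and $\phi_3=1$ where $y_h=0$. Then (R3) holds, as does (R1) for $i=1,2$. Two $3$-linked nodes have the same $y$: use the claim if they are in different layers, and the description of thin layers otherwise. This completes (R1). In (R2), the claim gives $y(z)=y(u_3)$. Hence $y_h(u_h)=y_h(u_3)$, and the sum is $1$.

\smallskip
\emph{Case 3: $\kappa=0$ and all $s_i>0$.}
Now $d_k=s_{k-1}+s_{k+1}$, and a node has at most one maximal coordinate and at most one zero coordinate. There are six points having one of each. In the coordinates $(y_{k-1},y_k,y_{k+1})$ they are
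$$P_k=(0,s_{k+1},d_{k+1}),\qquad Q_k=(d_{k-1},s_{k-1},0)\qquad(k=1,2,3).$$
By (F3), a thin layer occupies either $\{P_1,P_2,P_3\}$ or $\{Q_1,Q_2,Q_3\}$. If $u\to_k v$ and $y(v)=P_k$, then $y(u)=P_k$. So by (F2), no $Q$-layer precedes a $P$-layer.

Define $\phi$ by substituting $(1,0,0)$ for $(s_1,s_2,s_3)$ and $(0,1,1)$ for $(d_1,d_2,d_3)$ in the formulas for the six points. Then (R3) holds with $i=2$. Call $y_k$ \emph{extreme} if it equals $0$ or $d_k$. An extreme value of $y_k$ determines $\phi_k$. So (R1) could fail only through a directed path of $k$-ties from $P_k$ to $Q_k$. Along such a path $y_{k+1}$ would decrease, contrary to (F1).

For (R2), let $I$ be the set of $k$ for which $y_k(z)$ is not extreme. It is nonempty, and $y(u_k)\in\{P_k,Q_k\}$ for $k\in I$. If $y(z)=y(u_k)$ for some $k\in I$, the other two coordinates of $z$ are extreme. Then $\phi_i(u_i)=\phi_i(u_k)$ for all $i$, and the sum is $1$.

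Otherwise (F1) shows that, for each $k\in I$, either $u_k$ is at $P_k$ and follows $z$, or $u_k$ is at $Q_k$ and precedes $z$. As no $Q$-layer precedes a $P$-layer, the same alternative holds for all $k\in I$. It now suffices to show that $I=\{1,2,3\}$, since $\sum_k\phi_k(P_k)=\sum_k\phi_k(Q_k)=1$. Fix $k\in I$ and write $y=y(z)$.

In the first alternative, $y_{k-1}+y_{k+1}=s_k+s_{k-1}$, and $y_{k-1}>0$ because $y\neq P_k$. By (F2), $z\to_kv$ for some $v$ in the next layer, necessarily at $P_{k+1}$ or $P_{k-1}$. This gives $y_{k+1}\geq s_{k-1}$ or $y_{k-1}\leq s_k$, respectively. These two inequalities are equivalent, so
$$0<y_{k-1}\leq s_k<d_{k-1},\qquad 0<s_{k-1}\leq y_{k+1}<d_{k+1}.$$
In the second alternative, $y_{k-1}+y_{k+1}=s_k+s_{k+1}$ and $y_{k+1}>0$. By (F2), $v\to_kz$ for some $v$ in the previous layer, necessarily at $Q_{k+1}$ or $Q_{k-1}$. This gives $y_{k+1}\leq s_k$ or $y_{k-1}\geq s_{k+1}$, which are again equivalent, so
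$$0<y_{k+1}\leq s_k<d_{k+1},\qquad 0<s_{k+1}\leq y_{k-1}<d_{k-1}.$$
In both alternatives $I=\{1,2,3\}$, as required.
\end{proof}

We pass from the inequalities to normality by splitting off one observation at a time, in the manner of the splitting-off arguments used for edge-disjoint paths \cite{Sch}.

\begin{prop}\label{prop:cycles}
A cycle with all $r_v\geq3$ and no two adjacent large vertices is normal.
\end{prop}

\begin{proof}
We use induction on the length. Label the cycle so that vertex $m$ is large if any vertex is. Then $0$ and $m-1$ are ternary, so Proposition \ref{prop:facets} continues to apply when we add levels to $m$. Let $p$ be an integer point of the cone.

Suppose that $p^m_j\geq2$ for some $j$, and add a new empty level $j'$ to vertex $m$. Choose a cell $\bfi$ with $i_m=j$ in the support of a table realizing $p$. Let $\bfi'$ be the same cell with $j'$ in place of $j$, and put $\delta=\pi_G(e_{\bfi'}-e_\bfi)$. Then $p+\varepsilon\delta$ lies in the cone for small $\varepsilon>0$.

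Let $F$ be a coordinate or the left side of \eqref{eq:order}. We claim that $F(\delta)\geq-1$. This is clear for a coordinate. For \eqref{eq:order}, $F(\delta)$ is a difference of two values of $t\mapsto[a<t]-[b<t]$, where $a=g_{m-1}(i_{m-1})$ and $b=g_0(i_0)$. This function takes values in $\{0,1\}$ if $a\leq b$ and in $\{0,-1\}$ otherwise, which proves the claim. Now $F(p)$ is a nonnegative integer. If it is zero then $F(\delta)\geq0$, and if not then $F(p+\delta)\geq 1-1=0$. So $p+\delta$ lies in the cone. An integer table for $p+\delta$ yields one for $p$, by merging $j'$ with $j$.

Repeating this step, we may assume that all $p^m_j\leq1$. Each occupied level of $m$ then meets just one level of $0$ and one of $m-1$. So the tables realizing $p$ all have the same margin on $\{m-1,m,0\}$, and it is integral. If $m=2$ we are done. Otherwise, summing out vertex $m$ gives a table with integral margins on the shorter cycle $0,\ldots,m-1$. By induction these margins are realized by an integer table, which we glue to the three-way margin by Lemma \ref{lem:glue}.
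\end{proof}

The last ingredient is a standard property of graphs without $K_4$ minors. A \emph{thread} is a path whose interior vertices have degree two in the graph.

\begin{lemma}\label{lem:threads}
Let $G$ have at least three vertices and no $K_4$ minor. If $G$ is neither reducible nor a cycle, then some theta pair is joined by two threads.
\end{lemma}

\begin{proof}
As $G$ is $2$-connected and not a cycle, suppressing its vertices of degree two leaves a loopless multigraph of minimum degree at least three. A simple graph of minimum degree at least three has a $K_4$ minor \cite{Dirac}, so this multigraph has parallel edges. Thus two threads join vertices $s,t$ of degree at least three. One of them has an interior vertex, so $\{s,t\}$ separates $G$. Since $G$ is not reducible, $s$ and $t$ are nonadjacent. A third neighbor of $s$ is joined to $t$ by a path in $G-s$, and this path avoids the interiors of both threads.
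\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\cS_{G,r}$ is normal. We use Lemma \ref{lem:minors} throughout. Theorem \ref{thm:known} gives (a), and gives (c) for triangles. A longer induced cycle violating (c) can be contracted and lowered to the model in Lemma \ref{lem:holes}(2). So (c) holds.

Let $\{u,v\}$ be a theta pair, and delete all vertices outside three internally disjoint paths joining $u$ and $v$. No edge joins the interiors of two of these paths, since it would create a $K_4$ minor. Contracting each interior to a vertex therefore leaves $K_{2,3}$ with hubs $u,v$. By Lemma \ref{lem:holes}(1), neither hub is large. By Lemma \ref{lem:holes}(3), the hubs are not both ternary if $G$ has no binary vertex. This proves (b) under the stated proviso.

Now assume (a)--(c). We prove normality by induction on the number of vertices, for all $r$ at once. Graphs with at most two vertices are normal. The three conditions pass to induced subgraphs, so Lemma \ref{lem:glue} handles reducible graphs. Cycles are covered by Lemma \ref{lem:flow}, Proposition \ref{prop:cycles} and Theorem \ref{thm:known}(2). In the remaining case, Lemma \ref{lem:threads} gives a theta pair $\{s,t\}$ joined by two threads. By (b) we may assume that $r_s=2$ and $r_t\leq3$.

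Let $p$ be an integer point of $\cC_{G,r}$, and let $B_1,B_2$ be the sets that Lemma \ref{lem:flow} attaches to the two threads. Their intersection is nonempty. Since $r_t\leq3$, every proper nonempty subset of $[r_t]$ is a singleton or the complement of one. Hence there are integer vectors $0\leq a\leq b\leq p^t$ with
$$B_1\cap B_2=\Big\{x:\ a\leq x\leq b,\ \sum_jx_j=p^s_1\Big\}.$$

Form $G'$ by replacing the two threads with a single path $s,w,t$, where $w$ has $2r_t+1$ levels. We prescribe the margins on $sw$ and $wt$ through their $2\times r_t$ slices. For each $j$, take one slice with the row and column sums of $a_jE_{1j}$, and one with those of $(p^t_j-b_j)E_{2j}$. The last slice has column sums $b-a$ and row sums $p^s_1-\sum_ja_j$ and $\sum_jb_j-p^s_1$. Only this last slice can vary. The possible $st$-margins are thus exactly the matrices with rows $x$ and $p^t-x$, for $x\in B_1\cap B_2$. Keeping the other margins of $p$, we obtain an integer vector $p'$, which lies in the marginal cone of $G'$ by Lemma \ref{lem:glue}.

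The graph $G'$ is a minor of $G$ with fewer vertices. Its theta pairs do not contain $w$, and they are theta pairs of $G$. Each of its induced cycles either contains the binary vertex $s$ or is an induced cycle of $G$. So $G'$ satisfies (a)--(c), and by induction an integer table realizes $p'$. The first row of its $st$-margin is an integer point of $B_1\cap B_2$. Lemma \ref{lem:flow} supplies integer tables on both threads with this same $st$-margin. Summing out $w$ and gluing on these two tables gives an integer table realizing $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constant}]
For $k=2$, conditions (b) and (c) always hold. For $k\geq4$, condition (c) says that $G$ is a forest, and then (a) and (b) hold too. For $k=3$, the graphs listed are normal by Proposition \ref{prop:cycles} and Lemma \ref{lem:glue}. Conversely, a normal ternary model has no $K_4$ minor and no theta pair, so its graph is on the list by Lemma \ref{lem:threads} and induction.
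\end{proof}

\section{Further Directions}

The graph models that remain undecided have both a binary vertex and a theta pair of two ternary vertices. Two examples show that their normality depends on the levels along the paths joining the pair.

\begin{ex}
The graph $K_{2,m}$ with ternary hubs and binary spokes is normal for all $m$, although it violates (b) when $m\geq3$. Fix an integer point of the cone, and let $X$ be a nonnegative $3\times3$ matrix with the prescribed hub margins. Suppose that the first slice of a spoke has row sums $a$, column sums $b$ and total $N$. Then $X$ is compatible with this spoke if and only if some $0\leq Y\leq X$ has these sums. By the max-flow min-cut theorem, this means that
$$\sum_{i\in I,\,j\in J}X_{ij}\geq\sum_{i\in I}a_i+\sum_{j\in J}b_j-N\qquad\text{for all }I,J\subseteq[3].$$
The margins of $X$ are fixed, so each left side is an integer constant, possibly plus or minus a single entry of $X$. The matrices compatible with all spokes therefore form a nonempty transportation polytope with integer bounds on its entries. Such a polytope contains an integer point. Lemma \ref{lem:flow}, applied to each triple $u,w_k,v$, and Lemma \ref{lem:glue} then give an integer table. \qed
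\end{ex}

\begin{ex}
The graph $K_{2,4}$ with ternary hubs and spoke levels $3,3,2,2$ is not normal. In the proof of Lemma \ref{lem:holes}(3), replace $w_3$ by two binary spokes, one with types $(2|2),(11233|11233)$ and one with types $(223|123),(113|123)$. Each arises by merging two levels of $w_3$, so the real solution survives. The first forces $X_{22}\geq1$ and the second forces $X_{22}\leq1$. As before, $X_{21}=\frac12$. \qed
\end{ex}

\begin{pr}
Complete the answer to Question \ref{ques:main} by finding the condition that should replace (b) at theta pairs of two ternary vertices.
\end{pr}

Our proof of normality adds levels to a vertex, so it does not directly triangulate the original cone. This suggests a stronger question.

\begin{ques}
If (a)--(c) hold, do the generators of $\cS_{G,r}$ admit a regular unimodular triangulation?
\end{ques}

Finally, Proposition \ref{prop:facets} supplies a family of marginal cones with a uniform inequality description, of the kind requested in \cite{Sul}. A natural next case is the cycle in Lemma \ref{lem:holes}(2) and its longer analogues.

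\begin{pr}
Describe the marginal cones of cycles that have two adjacent vertices with four levels and are otherwise ternary.
\end{pr}

\end{document}
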